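\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The vanishing of the contact invariant below a full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every amount of twisting along a separating torus, we find the
exact size of Heegaard Floer homology below which the mod $2$ contact
invariant must vanish. On an L-space, half a twist is enough.
\end{abstract}

\maketitle

Ozsv\'ath and Szab\'o~\cite{OSz1} assigned to each closed contact
3-manifold $(M,\xi)$ a class $c(\xi)\in\HF(-M)$. In 2007, Ghiggini,
Honda and Van Horn-Morris~\cite{GHV} proved that this class is zero if
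the contact planes make a full turn across a thickened torus. Ghiggini
conjectured that half a turn suffices when the torus separates. Min
and Varvarezos~\cite{MV} disproved the conjecture and showed that no
angle smaller than $2\pi$ works for all manifolds. Cavallo and
Matkovi\v{c}~\cite{CM2} have since found Stein fillable
counterexamples. The purpose of this paper is to show that smaller
angles do force vanishing unless the Floer homology of $M$ is large
enough, and to determine exactly how large it must be.

Let $\alpha=\cos t\,dx-\sin t\,dy$ on $T^2\times\R$. If $a<b$ and the
tori $t=a$ and $t=b$ have rational characteristic slopes, let $Z[a,b]$
be the result of perturbing the boundary of
$(T^2\times[a,b],\ker\alpha)$ into convex tori with two dividing
curves each. We call it a {\em layer of angle} $\theta=b-a$. The
position of $\theta$ relative to the multiples of $\pi$ does not
depend on the basis of $H_1(T^2)$. The layers with $\theta\geq\pi$ are
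exactly the tight thickened tori with such a boundary that are not
minimally twisting \cite{Gi,H}. A contact manifold has {\em positive
$n\pi$-torsion}, i.e., contains $(T^2\times[0,n\pi],\ker\alpha)$, if
and only if it contains a layer with $\theta>n\pi$. The borderline
layers $\theta=\pi$ and $\theta=2\pi$ are called half convex torsion
and convex torsion in \cite{MV}.

For a closed connected $M$, define $r(M)\geq0$ by
\[
\dim\HF(M)=|H_1(M;\Z)|+2r(M),
\]
where the order of an infinite group is taken to be $0$. Thus $r(M)$
is the smaller of the dimensions of the even and odd parts of
$\HF(M)$, and L-spaces have $r=0$.

\begin{thm}[Sharp Vanishing Theorem]\label{main}
Define $\rho(\theta)$ by the table
\[
\begin{array}{c|ccccc}
 &\theta<\pi&\theta=\pi&\pi<\theta<2\pi&\theta=2\pi&\theta>2\pi\\ \hline
\rho(\theta)&0&1&2&6&\infty
\end{array}
\]
If a closed contact 3-manifold $(M,\xi)$ contains a separating layer
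of angle $\theta$ and $r(M)<\rho(\theta)$, then $c(\xi)=0$.
Conversely, every layer of angle $\theta\leq2\pi$ embeds in a contact
rational homology sphere with $r=\rho(\theta)$ and nonzero contact
invariant.
\end{thm}

Coefficients are in $\F=\Z/2$ throughout. The last column is the
theorem of \cite{GHV}, which is known over $\Z$ and for all tori; we
do not treat the other columns over $\Z$. The second column says that
Ghiggini's conjecture is true for L-spaces, even with convex boundary:
in an L-space with $c(\xi)\neq0$, every layer is minimally twisting.
By \cite{Gh}, the same lower bounds on $r(M)$ hold for all strongly
fillable contact structures.

The twisting need not take place along a single torus. Suppose
$(M,\xi)$ contains $n\geq1$ disjoint copies of
$(T^2\times[0,\pi],\ker\alpha)$, which we call {\em half twists}.
Enlarge each to $T^2\times[-\varepsilon,\pi+\varepsilon]$. For
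$S\subset\{1,\dots,n\}$, let $\xi_S$ be obtained by undoing the half
twists in $S$. This means replacing $t$ in $\alpha$ by $h(t)$, where
$h'>0$, $h=t$ near $[-\varepsilon,0]$, and $h=t-\pi$ near
$\pi+\varepsilon$. Call $S$ {\em admissible} if $\xi_S$ is
coorientable, and write $\pm\xi_S$ for its two coorientations. If all
the tori separate, every $S$ is admissible.

\begin{thm}[Untwisting Theorem]\label{untwist}
If $c(\xi)\neq0$, then $c(\xi)$ and the classes $c(\xi_S)$,
$c(-\xi_S)$, for $S$ admissible and nonempty, are linearly
independent. Moreover $r(M)\geq2^{n-b_1(M)}$, and $r(M)\geq2^n$ if all
the tori separate.
\end{thm}

Positive $2\pi$-torsion provides two parallel half twists, and undoing
one or the other gives isotopic plane fields. For separating tori, the
vanishing theorem of \cite{GHV} is therefore, mod $2$, a special case
of this independence. Lemma~\ref{examples} gives rational homology
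spheres with $n$ half twists, $c\neq0$ and $r<\frac54\cdot3^n$. So the
growth is indeed exponential. We have not determined its base, which
lies between $2$ and $3$.

At the angle $2\pi$ there is also an exact criterion.

\begin{thm}\label{convex}
Let $(M,\xi)=N_1\cup Z\cup N_2$ be closed, where $Z$ is a separating
layer of angle $2\pi$. Then $c(\xi)\neq0$ if and only if the relative
invariants of $N_1\cup Z$ and of $Z\cup N_2$ are both nonzero. If
$N_1$ or $M$ is Seifert fibered, then $c(\xi)=0$.
\end{thm}

The last assertion answers the convex torsion part of
\cite[Question~1.11]{MV} positively. The half torsion part was
answered negatively in \cite{CM2}.

The theorem of \cite{GHV} followed partial results such as \cite{LS}.
It has been extended to twisted coefficients \cite{GH}, to isolating
dividing sets \cite{Mas}, to planar torsion in embedded contact
homology \cite{We}, and to the spectral order \cite{JK}. Fillable
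structures with a layer of angle $\pi$ on negative definite Seifert
spaces are ruled out in \cite{CM2}, where a contrary remark of
\cite{SS} is corrected. Among our tools, Lemma~\ref{twist} is the
basepoint moving formula of Sarkar and Zemke \cite{Sa,Ze1}, proved by
the kind of bypass argument with which Massot~\cite{Mas} and
Mathews~\cite{Mat} reproved \cite{GHV}. Lemma~\ref{compress} concerns
the surgery used in \cite{GHV} (see also \cite{BS}), and
Lemma~\ref{pants} is due to Zemke~\cite{Ze2} in the case of knots. The
main step is Lemma~\ref{filling}. It was suggested by the immersed
curves of Hanselman, Rasmussen and Watson~\cite{HRW}, although its
proof does not use them.

For a balanced sutured manifold $(N,\Gamma)$ we write
$H(N)=SFH(-N,-\Gamma)$, and for closed $M$ we write $H(M)=\HF(-M)$.
Disjoint unions correspond to tensor products. A contact structure
$\xi$ with convex boundary and dividing set $\Gamma$ has an invariant
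$c(\xi)\in H(N)$ \cite{HKM1}. We rely on the following known
properties.

\begin{thm}[\cite{HKM1,HKM2,Ju,JZ,Gh}]\label{known}\hfill
\begin{enumerate}
\item The contact invariant vanishes if the structure is overtwisted,
or if it vanishes on a compact submanifold with convex boundary. On a
closed manifold, $c(-\xi)=0$ if and only if $c(\xi)=0$.
\item Let $N$ lie in the interior of $N'$, with every component of
$N'\setminus N$ meeting $\bdry N'$. A contact structure $\zeta$ on
$N'\setminus N$ matching the sutures induces a linear map
$g_\zeta\colon H(N)\to H(N')$ with $g_\zeta(c(\xi))=c(\xi\cup\zeta)$.
These gluing maps respect isotopy, diffeomorphisms, composition and
disjoint union, and an invariant collar induces the identity.
\item The maps of 4-dimensional handle attachments commute with gluing
maps and diffeomorphisms. The 2-handle map of a contact
$(+1)$-surgery, and the 3-handle map which undoes a contact connected
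sum, preserve contact invariants.
\end{enumerate}
\end{thm}

We will use these properties locally. Let $Y$ be a submanifold with
convex boundary inside $(N'\setminus N,\zeta)$, such that every
component of its complement there meets $\bdry N'$. By (2),
\begin{equation}\label{local}
g_\zeta(u)=g_{\zeta\setminus Y}\bigl(u\otimes c(\zeta|_Y)\bigr).
\end{equation}
Hence $g_\zeta=0$ if $\zeta$ is overtwisted. Likewise, if an operation
in (3) turns $\zeta$ into $\zeta'$, then its map composed with
$g_\zeta$ is $g_{\zeta'}$.

We assume familiarity with convex surface theory as in \cite{H}. From
now on each boundary component of our manifolds is a torus with two
essential sutures. A signed dividing set on a surface $F$ determines
an $S^1$-invariant contact structure on $F\times S^1$; a region is
positive if the fibers over it are positively transverse. Suppose
three dividing sets agree outside a disk, and inside it are the three
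ways of joining six points by three parallel arcs. The three
invariants on $D^2\times S^1$ add up to zero \cite[Section~7]{HKM2}.
By \eqref{local}, so do the three gluing maps. This is the {\em bypass
relation}.

Fix a boundary torus of a manifold $X$, and an oriented curve $s$
parallel to its sutures. Write a collar as $A\times S^1$, where $A$ is
an annulus and the fiber is $s$. Let $\Delta_+$ (resp.\ $\Delta_-$) be
the dividing set which cuts off a positive (resp.\ negative) half-disk
at each component of $\bdry A$. For $s=\bdry_y$ these give $Z[0,\pi]$
and $Z[-\pi,0]$. Denote their gluing maps by
\[
\Phi,\Psi\colon H(X)\to H(X).
\]
By the classification in \cite[Theorem~2.2]{H} we have:
\begin{itemize}
\item[($*$)] At either end of any layer, attaching one of $\Delta_\pm$
prolongs the layer by $\pi$, and attaching the other gives an
overtwisted structure.
\end{itemize}
If $\bdry X$ is connected, $H(X)$ is the knot Floer homology of the
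core of the filling along $s$. Then $\Phi$ and $\Psi$ are the maps
which count disks crossing one of the two basepoints exactly once
\cite[Theorem~1.4]{JZ}, \cite{Ze2}. In particular they are odd for the
relative $\Z/2$-grading.

For $\lambda\in H_1(T^2)$, let $\delta_\lambda$ be the diffeomorphism
which translates the tori of the collar by amounts increasing from $0$
to $\lambda$. We use the same symbol for its action on $H(X)$.

\begin{lemma}\label{twist}
We have $\Phi^2=\Psi^2=0$ and $\Phi\Psi=\Psi\Phi$. If
$\Omega=\Phi\Psi$, then $\delta_\lambda=1+(\lambda\cdot s)\,\Omega$.
\end{lemma}

\begin{proof}
Stacking $\Delta_\pm$ on itself creates a contractible dividing curve,
so $\Phi^2=\Psi^2=0$. Let $\delta$ be the twist induced by a Dehn
twist of $A$. It preserves $\Delta_\pm$ up to isotopy, so
$\delta\Phi=\Phi$ and $\delta\Psi=\Psi$. Stacking $\Delta_+$ and
$\Delta_-$ in either order gives two boundary-parallel arcs and the
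core of $A$. Apply the bypass relation in a disk meeting each of these
once. The other two dividing sets each consist of two arcs crossing
$A$, and they differ by a Dehn twist. Thus
$\Phi\Psi=\delta^k(1+\delta)$ for some $k$. Multiplying by
$\delta^{-k}$ gives $\Phi\Psi=1+\delta$, and in the same way
$\Psi\Phi=1+\delta$.

Rotating the boundary along the sutures is an isotopy from $\delta_s$
to the identity through sutured diffeomorphisms, so $\delta_s=1$. The
formula follows because $\lambda\mapsto\delta_\lambda$ is a
homomorphism and $\Omega^2=0$.
\end{proof}

A layer of angle greater than $2\pi$ is a shorter layer followed by
$\Delta_\pm$ and $\Delta_\mp$. Exchanging these two does not change
the invariant, and produces an overtwisted structure by ($*$). So the
invariant of such a layer is zero, as in \cite{GHV}.

Let $B=D^2\times S^1$ be the standard neighborhood of a Legendrian
curve, with sutures parallel to $S^1$.

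\begin{lemma}\label{compress}
Give $A\times S^1$ the contact structure defined by two arcs crossing
$A$. Let $\ell$ be a ruling curve on the middle torus which is
isotopic to the core of $A$. Contact $(+1)$-surgery on $\ell$ yields
the contact connected sum $B\#B$, which is the only tight structure on
this sutured manifold.
\end{lemma}

\begin{proof}
The curve $\ell$ has twisting $-1$ relative to the torus. So the
surgery has the torus framing, and gives $B\#B$ smoothly. By
\cite[Lemma~4]{GHV}, $A\times S^1$ embeds in the standard $S^3$ with
$\ell$ an unknot of Thurston--Bennequin number $-1$. The result
therefore embeds in the tight $S^1\times S^2$. Uniqueness follows from
uniqueness on $B$ \cite{H} and Colin's decomposition theorem
\cite{Co}.
\end{proof}

Let $P$ be a pair of pants, divided into two hexagons by three arcs
which join its boundary circles in pairs. Given boundary tori $T',T''$
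of a possibly disconnected manifold $N$, glue $P\times S^1$ to both,
with fibers along the sutures. Call the result $X$, and let $m\colon
H(N)\to H(X)$ be the gluing map. We mark the operators at $T'$ and
$T''$ with primes.

\begin{lemma}\label{pants}
The map $m$ is injective, and
\[
\Phi m=m(\Phi'+\Phi''),\qquad \Psi m=m(\Psi'+\Psi'').
\]
\end{lemma}

\begin{proof}
Attaching $\Delta_+$ to a boundary circle of $P$ replaces the positive
hexagon by a half-disk at that circle and a strip joining the other
two circles. The three dividing sets obtained in this way form a
bypass triple. This proves the formula for $\Phi$, and the negative
hexagon gives the one for $\Psi$.

Attach a second copy of $P\times S^1$ to the new boundary torus of
$X$. The two copies of $P$ form a four-holed sphere whose boundary
circles are joined cyclically by four dividing arcs. There is a curve
meeting these arcs in two points, with one incoming and one outgoing
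circle on each side. Apply Lemma~\ref{compress} to the torus over this
curve, and then undo the connected sum. What remains is an invariant
collar of $T'\cup T''$, whose gluing map is invertible. Hence $m$ has
a left inverse.
\end{proof}

If $N$ is a disjoint union of two knot exteriors with meridional
sutures, then $X$ is the exterior of the connected sum. In this case
$m$ is an isomorphism by the K\"unneth formula.

Now fix a boundary torus of any $X$, and a curve $\mu$ on it meeting
$s$ once. Let $N=X\cup B$ be the filling along $\mu$, with $(\mu,s)$
an oriented meridian--longitude pair for $B$. Each contact structure
$\eta$ on $X$ extends over $B$ to a structure $\eta_\mu$ on $N$. Push
$\mu$ into the collar to get a knot $\ell$ with the torus framing, and
let $X_k$ be the result of $k$-surgery on $\ell$. Then $X_0=N\#B$,
while $X_{\pm1}$ is $X$ with sutures of slope $s\mp\mu$. The surgery
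exact triangles (see \cite{GW} for the sutured case) read
\begin{gather}
H(X_{-1})\xrightarrow{f_-}H(X)\xrightarrow{G}H(X_0)
\longrightarrow H(X_{-1}),\label{tri1}\\
H(X)\xrightarrow{f_+}H(X_1)\xrightarrow{G'}H(X_0)
\xrightarrow{D}H(X).\label{tri2}
\end{gather}

There is a linear map $\kappa\colon H(N)\to H(N\#B)$ taking each
contact invariant to that of the contact connected sum. If $N$ is
closed, it is the isomorphism given by attaching a contact 1-handle to
the complement of a Darboux ball. Otherwise, slide the summand $B$
along a fixed path into a collar of $\bdry N$, and take the resulting
gluing map. By Lemma~\ref{compress},
\begin{equation}\label{G}
G(c(\eta))=\kappa(c(\eta_\mu)),\qquad G\Phi=G\Psi=0.
\end{equation}
The second statement holds because $\Delta_\pm$ contains a Legendrian
divide of slope $\mu$, so that $\Delta_\pm\cup B$ is overtwisted.

\begin{lemma}\label{filling}
We have $\ker G\subset\ker\Omega$. If $N$ is closed, then
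$r(N)\geq\rk\Omega$.
\end{lemma}

\begin{proof}
Perform the twists $\delta_\lambda$ along a boundary-parallel torus
which lies deeper in $X$ than $\ell$. They then commute with $f_\pm$.
By Lemma~\ref{twist}, $\delta_{s\mp\mu}$ acts as the identity on
$H(X_{\pm1})$ and as $1+\Omega$ on $H(X)$. Hence $\Omega f_-=0$ and
$f_+\Omega=0$. By exactness,
\begin{equation}\label{inclusions}
\ker G\subset\ker\Omega,\qquad \im\Omega\subset\im D.
\end{equation}

Next we show that $DG=0$. Let $X^\circ\cong X$ be the complement of a
collar containing $\ell$. By Lemma~\ref{compress}, $G$ is the gluing
map of the tight structure on $X_0\setminus X^\circ=B\#B$. The
thickened torus $X_1\setminus X^\circ$ has boundary slopes $s$ and
$s-\mu$; give it the structure $\sigma$ of a basic slice. The map $G'$
is again given by surgery on a boundary-parallel copy of $\mu$ with
the torus framing. So $G'g_\sigma$ is the gluing map of
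$(\sigma\cup B)\#B$. Now $\sigma\cup B$ is the standard neighborhood
of a Legendrian curve, split along the boundary of a neighborhood of a
stabilization, and so it is tight. The uniqueness in
Lemma~\ref{compress} gives $G=G'g_\sigma$. Therefore $DG=0$ by
\eqref{tri2}.

Assume that $N$ is closed. The maps $G$ and $D$ count triangles in
Heegaard triples which exchange a meridian $\beta$ and a longitude
$\gamma$ of $\ell$, in the two possible directions. Orient all the
curves, and grade generators by their intersection signs. The degrees
of $G$ and $D$ mod $2$ are then determined, by the same rule, from
$\beta\cdot\gamma$ and from $\gamma\cdot\beta=-\beta\cdot\gamma$. So
we may normalize the gradings to make $G$ even and $D$ odd. Since
$DG=0$ and $\Omega$ is even, \eqref{inclusions} gives, for each
$i\in\Z/2$,
\begin{align*}
\dim H(X_0)_i&\geq\dim(\im G)_i+\dim(\im D)_{i+1}\\
&\geq\dim(\im\Omega)_i+\dim(\im\Omega)_{i+1}=\rk\Omega.
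\end{align*}
As $H(X_0)\cong\HF(-N)$ with its relative grading, the lemma follows.
\end{proof}

Let $T$ be a torus in the interior of $N$, with a signed dividing set
consisting of two essential curves. Let $N_T$ be the manifold cut
along $T$. On $H(N_T)$ put
\[
\Omega_T=(\Phi'+\Phi'')(\Psi'+\Psi''),
\]
where $T'$ and $T''$ are the two copies of $T$, with the same $s$.

\begin{lemma}\label{cut}
There is a linear map $C_T\colon H(N)\to H(N_T)$ such that
\[
C_T(c(\xi))=\Omega_T\,c(\xi|_{N_T})
\]
for every $\xi$ making $T$ convex with the given dividing set. If $N$
is closed, then $r(N)\geq\rk\Omega_T$.
\end{lemma}

\begin{proof}
After an isotopy, every such $\xi$ is given on a fixed neighborhood
$A\times S^1$ of $T$ by two arcs crossing $A$. Remove the solid torus
$B$ lying over a small disk centered on one of the arcs. The
complement is $X=N_T\cup(P\times S^1)$, and
$c(\xi|_X)=m(c(\xi|_{N_T}))$. By Lemma~\ref{filling} there is a linear
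map $\widetilde\Omega$ with $\widetilde\Omega G=\Omega$. By
Lemma~\ref{pants}, $\Omega m=m\Omega_T$ and $m$ has a left inverse
$m^-$. By \eqref{G}, the map $C_T=m^-\widetilde\Omega\kappa$ has the
required property. Finally $\rk\Omega\geq\rk\Omega_T$, so the
inequality follows from Lemma~\ref{filling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{untwist}]
Let $T_j$ be a convex perturbation of the torus $t=0$ of the $j$th
half twist. It is convex for each $\eta=\pm\xi_S$. After an isotopy of
$\eta$, which interchanges the two dividing curves if necessary, its
signed dividing set does not depend on $\eta$.

Suppose $\eta$ is cooriented by $\alpha$ near $T_j$, and let $T_j'$
bound the side $t<0$. The rotation of the planes is continued by
$\Delta_+$ at $T'_j$ and by $\Delta_-$ at $T''_j$. By ($*$), $\Psi'$
and $\Phi''$ kill the invariant of the cut-open manifold, so
$\Omega_{T_j}$ acts on it as $\Phi'\Psi''$. For the coorientation
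$-\alpha$ it acts as $\Psi'\Phi''$. In both cases, {\em $C_{T_j}$
takes $c(\eta)$ to the invariant of the structure obtained by cutting
along $T_j$ and prolonging both new ends by $\pi$}. This remains true
after other tori $T_i$ have been cut.

For a nonempty admissible set $S_0$, let $C_{S_0}$ be the composition
of the maps $C_{T_j}$, $j\in S_0$, applied in increasing order. We
make two claims.

(a) {\em If $S_0\not\subset S$, then $C_{S_0}(c(\pm\xi_S))=0$.}
Indeed, for $j\in S_0\setminus S$ the prolonged end at $T_j''$ rotates
from $-\pi$ to $\pi+\varepsilon$. It contains a layer of angle greater
than $2\pi$.

(b) {\em The two classes $C_{S_0}(c(\pm\xi_{S_0}))$ are linearly
independent.} Consider the graph dual to $T_1,\dots,T_n$ in $M$. The
admissible sets are its coboundaries mod $2$. Hence each component of
$M$ cut along the tori of $S_0$ lies on at most one side of each of
these tori. Prolonging its ends restores the half twists that were
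undone. So each prolonged component embeds in $(M,\xi)$ or $(M,-\xi)$,
and both classes are nonzero. Now pick $j\in S_0$, and glue a short
layer $Z[\pi,\pi+\varepsilon']$ to the prolonged end at $T_j'$. For
one coorientation the components still embed in $(M,\pm\xi)$. For the
other the result is overtwisted by ($*$). This gluing map thus kills
exactly one of the two classes, which proves (b).

Given a nontrivial linear relation among the classes in the theorem,
let $S_0$ be maximal among the sets that occur in it. It is nonempty
because $c(\xi)\neq0$. Applying $C_{S_0}$ contradicts (a) and (b).

Let $d\leq b_1(M)$ be the first Betti number of the dual graph; it is
$0$ if all the tori separate. It remains to show that
$r(M)\geq2^{n-d}$. If $d=n$, then $b_1(M)>0$ and $\HF(M)\neq0$, so
$r(M)\geq1$. Otherwise the admissible sets form a nontrivial group of
order $2^{n-d}$. After renumbering, half of them contain $1$. For
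these sets $C_{S_0}$ factors through $C_{T_1}$. The argument above
then shows that the $2^{n-d}$ classes $C_{T_1}(c(\pm\xi_S))$ with
$1\in S$ are independent. They lie in $\im\Omega_{T_1}$, so
Lemma~\ref{cut} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $c(\xi)\neq0$, and write $M=N_1\cup Z\cup N_2$, where $Z$ is
the layer. We have seen that $\theta\leq2\pi$. For $\theta<\pi$ there
is nothing to prove. For $\pi<\theta<2\pi$ the layer contains a half
twist, so $r(M)\geq2$ by Theorem~\ref{untwist}.

In the remaining two cases the sutures of $N_1$ and $N_2$ have the
same slope $s$. Regard $M$ as $N_1\cup_TN_2$. On
$H(N_1)\otimes H(N_2)$ we have
\begin{equation}\label{four}
\Omega_T=\Omega\otimes1+\Phi\otimes\Psi+\Psi\otimes\Phi+1\otimes\Omega,
\end{equation}
and $r(M)\geq\rk\Omega_T$ by Lemma~\ref{cut}.

Let $\theta=\pi$. If $b_1(M)>0$, then $r(M)\geq1$ because
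$\HF(M)\neq0$. If $b_1(M)=0$, then $s$ has infinite order in
$H_1(N_1)$ or in $H_1(N_2)$, by the Mayer--Vietoris sequence. Orient
$s$ so that $Z=\Delta_+$. Put $u_1=c(\xi|_{N_1})$ and
$u_2=c(-\xi|_{N_2})$, where $-\xi$ is isotoped to match the sutures.
Then $\Phi u_1\neq0$ and $\Psi u_2\neq0$, by Theorem~\ref{known}(1)
applied to $\xi$ and to $-\xi$. Each of the four terms of
$\Omega_T(u_1\otimes u_2)$ is a contact invariant, and lies in the
summand of its own relative Spin$^c$-structure. On either $N_i$,
attaching $\Delta_+$ and attaching $\Delta_-$ change the Poincar\'e
dual of the relative Euler class by opposite amounts $\pm2s$. So
$\Phi u_1\otimes\Psi u_2$ lies in a different summand from the other
three terms, and $\Omega_T\neq0$.

Let $\theta=2\pi$, and put $u_i=c(\xi|_{N_i})$. Then
$\Omega u_i\neq0$, so $u_i$ generates a free module over
$\Lambda=\F[\Phi,\Psi]/(\Phi^2,\Psi^2)$. This algebra is
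self-injective, so $H(N_i)\cong\Lambda\oplus U_i$ as a module.
Lemma~\ref{box} below shows that $U_i\neq0$. For any module $U$,
formula \eqref{four} shows that $\Omega_T$ is injective on
$1\otimes U\subset\Lambda\otimes U$, and similarly on $U\otimes1$.
Applying this to the summands $\Lambda\otimes H(N_2)$ and
$U_1\otimes\Lambda$, we get
\[
\rk\Omega_T\geq\dim H(N_2)+\dim U_1\geq5+1=6.
\]

We turn to the converse. Every interval of slopes contains two slopes
which form an integral basis. Hence every layer of angle less than
$\pi$ lies in a basic slice, and every layer of angle less than $2\pi$
lies in a copy of $Z[0,3\pi/2]$. A basic slice embeds in the standard
$S^3$ \cite[Lemma~4]{GHV}. The layers $Z[0,\pi]$, $Z[0,3\pi/2]$ and
$Z[0,2\pi]$ are treated in Lemma~\ref{examples} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
With $u_i=c(\xi|_{N_i})$, the two relative invariants are $\Omega u_1$
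and $\Omega u_2$. If either is zero, then $c(\xi)=0$. Conversely,
cutting along $T=\bdry N_2$ gives
\[
C_T(c(\xi))=\Omega_T(\Omega u_1\otimes u_2)=\Omega u_1\otimes\Omega u_2.
\]

Let $N$ be Seifert fibered, with connected boundary and sutures along
the fibers. We claim that $\Phi=\Psi$ on $H(N)$. The base is a
boundary sum of disks with at most one cone point, punctured tori, and
M\"obius bands. By Lemma~\ref{pants} and the remark after it, it is
enough to treat these three bases. In the first two cases $N$ is the
exterior of a core of a lens space, or of the Borromean knot
\cite[Section~9]{OSz2}, and $\Phi=\Psi=0$. In the third case it is the
exterior of a curve of winding number two on the Heegaard torus of
$S^1\times S^2$. This knot has a genus one diagram with two
generators, and with two bigons from the first to the second, one
through each basepoint. So again $\Phi=\Psi$.

Suppose $N_1$ is Seifert fibered and is attached to $Z=Z[a,a+2\pi]$ at
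$t=a$. The fiber slope occurs at some $b\in[a,a+\pi)$. By the claim,
reversing the sign of the sublayer $Z[b,b+\pi]$ does not change the
invariant of $N_1\cup Z$. By ($*$) it produces an overtwisted
structure, so $c(\xi)=0$. Finally, suppose $M$ is Seifert fibered. If
the torus is incompressible, then $N_1$ is Seifert fibered. If it is
compressible, a Legendrian divide of the compressing slope in $Z$
bounds an overtwisted disk.
\end{proof}

The next lemma uses the conjugation map of Hendricks and
Manolescu~\cite{HM}.

\begin{lemma}\label{box}
If $\bdry X$ is connected, then $H(X)$ is not a free $\Lambda$-module
on one homogeneous generator.
\end{lemma}

\begin{proof}
Reversing the Heegaard surface and exchanging the two sets of curves
identifies the Floer homologies of $(X,\Gamma)$ and $(X,-\Gamma)$.
This identification is an involution and commutes with
diffeomorphisms. If $\lambda\cdot s=1$, the diffeomorphism
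$\delta_{\lambda/2}$ interchanges the two sutures, and so takes
$-\Gamma$ to $\Gamma$. The composition of the two maps is a
homogeneous automorphism $\iota$ of $H(X)$ with
$\iota^2=\delta_\lambda=1+\Omega$.

Suppose $u$ is a free homogeneous generator. The two graded pieces of
$H(X)$ are $\langle u,\Omega u\rangle$ and
$\langle\Phi u,\Psi u\rangle$. On the second, $\iota^2$ is the
identity. On the first, it is a transposition in
$GL_2(\F)\cong S_3$. If $\iota$ is odd, these two restrictions are
conjugate. If $\iota$ is even, the transposition is a square. Both are
impossible.
\end{proof}

Let $R$, $L$ and $E$ be the right-handed trefoil, the left-handed
trefoil and the figure-eight knot.

\begin{lemma}\label{examples}
Each manifold in the following table carries a contact structure with
nonzero invariant which contains the indicated layers.
\[
\begin{array}{l|c|l}
M&r(M)&\text{layers}\\ \hline
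S^3_{-3}(L\#L)&1&Z[0,\pi]\\
S^3_{1}(R\#L)&2&Z[0,3\pi/2]\\
S^3_{1}(E\#E)&6&Z[0,2\pi]\\
S^3_{2n+1}(E\#nR)&(5\cdot3^n-2n-1)/4&n\text{ disjoint }Z[0,3\pi/2]
\end{array}
\]
\end{lemma}

\begin{proof}
Each manifold is $(2\tau+1)$-surgery on an alternating knot $K$, where
$\tau=\tau(K)$. The knot Floer complex of $K$ is a sum of squares and
of a staircase with $2|\tau|+1$ generators, and all its arrows have
length one \cite{Pe}. In the surgery formula \cite{OSz3} for this
slope, the staircase contributes $|2\tau+1|$ generators and each
square contributes two. Hence
$r(M)=(\dim\HFK(K)-2|\tau|-1)/4$, which gives the middle column.

Let $X_K$ be the exterior of $K$ with meridional sutures, so that
$H(X_K)=\HFK(-S^3,K)$. The knot Floer complexes give
\[
H(X_L)=\langle u,\Phi u,\Psi u\rangle,\quad
H(X_R)=\langle v,v',w\rangle,\quad
H(X_E)\cong\Lambda\oplus\F.
\]
Here $\Omega u=0$, $\Phi v=\Psi v'=w$ and $\Psi v=\Phi v'=0$. We need
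three known contact structures.
\begin{itemize}
\item The generator $u$, which spans Alexander grading $0$, is a
contact invariant \cite{EMM}, \cite[Proposition~2.14]{MV}.
\item There is a contact structure on $X_E$ whose invariant $e$ has
Alexander grading $0$ and remains nonzero when a suitable layer of
angle $\pi$ is attached \cite{CoM}, \cite[Proposition~2.13]{MV}. The
grading $0$ part is spanned by $1,\Omega\in\Lambda$ and by $\F$, so
$\Omega e\neq0$.
\item Attach a basic slice, ending at the meridional slope, to the
complement of the Legendrian $R$ with $tb=1$. The invariant is $v$ or
$v'$ \cite{SV,Ve}. By ($*$), $w$ is then the invariant of a structure
containing $Z[0,3\pi/2]$; compare \cite{CM1}.
\end{itemize}

Use Lemma~\ref{pants} to identify $H(X_K)$ with a tensor product. For
the four rows, take the contact structures on $X_K$ with invariants
\[
\Phi u\otimes u,\qquad w\otimes u,\qquad \Omega e\otimes e,\qquad
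e\otimes w^{\otimes n}.
\]
They contain the stated layers. Extend them over the filling by $B$.
By \eqref{G}, we must show that $G$ does not kill these classes. The
last two are sent by $\Omega$ to $\Omega e\otimes\Omega e$ and
$\Omega e\otimes w^{\otimes n}$. These are nonzero, so
Lemma~\ref{filling} applies.

In the first two rows, $\dim H(X)=9$ and $\dim H(X_0)=5$ in
\eqref{tri1}. The sutures $s+\mu$ of $X_{-1}$ have slope one less than
the surgery slope, that is, slope $2\tau$. For this slope the
dimension of sutured Floer homology is the total length of the
horizontal and vertical arrows of the knot complex
\cite[Theorem~11.26]{LOT}, \cite{Za}, which here is $8$. Hence
$\rk G=(9+5-8)/2=3$ and $\dim\ker G=6$. By \eqref{G}, $\ker G$
contains $I=\im\Phi+\im\Psi$. For $L\#L$, a basis of $I$ is
\begin{gather*}
\Phi u\otimes u+u\otimes\Phi u,\qquad \Psi u\otimes u+u\otimes\Psi u,\\
\Phi u\otimes\Phi u,\quad \Phi u\otimes\Psi u,\quad
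\Psi u\otimes\Phi u,\quad \Psi u\otimes\Psi u.
\end{gather*}
For $R\#L$, a basis is
\begin{gather*}
w\otimes u+v\otimes\Phi u,\qquad w\otimes u+v'\otimes\Psi u,\\
v\otimes\Psi u,\quad v'\otimes\Phi u,\quad
w\otimes\Phi u,\quad w\otimes\Psi u.
\end{gather*}
In both cases $\ker G=I$ by dimension. The first space does not
contain $\Phi u\otimes u$, and the second does not contain
$w\otimes u$.
\end{proof}

\end{document}
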